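\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Solving the generalized terminal backup problem via rainbow forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Qset}{\mathbb{Q}}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\maketitle

\begin{abstract}
The generalized terminal backup problem asks for a cheapest network in which
each terminal has a prescribed number of disjoint paths to the other terminals.
With edge capacities or node-connectivity constraints, its complexity has been
open, and the best published approximation ratio is $4/3$.
We give a randomized algorithm that solves both the edge- and the
node-connectivity version exactly, in time polynomial in the input size and the
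largest edge cost. Capacities and requirements may be written in binary.
For arbitrary costs, this yields a fully polynomial-time randomized
approximation scheme. Hence neither version is strongly NP-hard or APX-hard
unless $\mathrm{NP}=\mathrm{RP}$.
The algorithm rests on a structure theorem for forests whose components have
leaves of distinct colors. The theorem reduces each augmentation step to
evaluations of Pfaffians.
\end{abstract}

\section{Introduction}

\subsection{Generalized terminal backup problem}

The input of the \emph{generalized terminal backup problem} is an undirected
graph $G=(V,E)$ with costs $c\colon E\to\Qset_+$ and capacities
$u\colon E\to\Zset_+$, a set $T\subseteq V$ of terminals, and requirements
$r\colon T\to\Zset_+$. We may buy up to $u(e)$ copies of each edge $e$, at the
price $c(e)$ each. The purchased graph must contain $r(t)$ paths from $t$ to
$T\setminus\{t\}$ for every $t\in T$, and its cost is to be minimized.
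In the \emph{edge-connectivity} version, the paths of each terminal must be
edge-disjoint. In the \emph{node-connectivity} version, they must in addition
share no node of $V\setminus T$. Paths of different terminals may overlap
freely. Feasibility is tested by maximum flow computations, so we assume that
the input is feasible.

Anshelevich and Karagiozova~\cite{AK} solved the case $r\equiv1$ in polynomial
time. Bern\'ath, Kobayashi, and Matsuoka~\cite{BKM} solved the
edge-connectivity version without capacities and asked about the capacitated
case. Fukunaga~\cite{F} introduced the node-connectivity version. He proved
that the natural LP relaxations of both versions are half-integral, rounded
them to $4/3$-approximate solutions, and left exact solvability open.
Hirai~\cite{H} and Hirai and Ikeda~\cite{HI} found combinatorial algorithms
for these relaxations, and they again record that it is unknown whether the
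integer problems are tractable or NP-hard. The integrality gap of the
relaxations is $4/3$, so a better ratio needs a different lower bound.

We show that both versions can be solved exactly when the costs are
polynomially bounded, and approximated arbitrarily well in general.

\begin{theorem}\label{thm:exact}
For both versions of the generalized terminal backup problem with integer costs
at most $C$, there is a randomized algorithm that runs in time polynomial in the
input size and $C$, and returns an optimal solution with probability at least
$1-2^{-|V|}$.
\end{theorem}

\begin{theorem}\label{thm:scheme}
For both versions with arbitrary costs, and for every $\epsilon>0$, there is a
randomized algorithm that runs in time polynomial in the input size and
$1/\epsilon$, and returns a $(1+\epsilon)$-approximate solution with probability
at least $1-2^{-|V|}$.
\end{theorem}

In both theorems, $u$ and $r$ are encoded in binary. If $r$ is encoded in
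unary, the theorems also hold for the model of~\cite{HI}, in which each
non-terminal node $v$ may carry $b(v)$ paths of each terminal.
We do not obtain a deterministic algorithm, or an exact algorithm whose running
time is polynomial in $\log C$.

\subsection{Rainbow forests and path packings}

Give each terminal its own color and split it into $r(t)$ sources. After nodes
are suitably duplicated, a minimal solution becomes a node-disjoint union of
trees in which no color occurs twice. We call it a \emph{rainbow forest}, and we
call its branching nodes \emph{hubs}.

Two special cases are well understood. Without hubs, the problem is a weighted
form of Mader's path packing. This reduces to weighted linear matroid
parity~\cite{S,Y}, which can be solved by Pfaffians in randomized
pseudo-polynomial time~\cite{CGM} and also in deterministic polynomial
time~\cite{IK}. If all colors are distinct, the problem is a weighted general
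factor problem. There, a non-optimal solution can be improved while changing the
degree parity of at most two nodes~\cite{DP,K,SZ}; see~\cite{GF} for a recent
strongly polynomial algorithm.

Our first step is an analogue of this two-node property for rainbow forests
(Theorem~\ref{thm:parity}). We then add the sources one at a time. The theorem
implies that all hubs but one are irrelevant to the change of the optimal
solution. We may replace each of them by a set of sinks, one for each color.
This relaxation can lower the optimal value, but it preserves the difference
between two consecutive optimal solutions.

It remains to solve instances with one hub and many sinks. We use two
Pfaffians. The first handles sinks that accept prescribed colors, but no hub of
odd degree. The second handles one hub of degree three, but only sinks that
accept all colors. The main point is that the first Pfaffian determines a
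surcharge for each edge at a sink, after which the sink can safely accept all
colors. The second Pfaffian then applies.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} reformulates the problem in terms of rainbow forests.
Section~\ref{sec:structure} proves the structure theorem.
Section~\ref{sec:algorithm} presents the algorithm for small requirements.
Section~\ref{sec:large} reduces large requirements to small ones and proves
Theorems~\ref{thm:exact} and~\ref{thm:scheme}.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rainbow forests}

An \emph{instance} is a multigraph whose nodes are partitioned into
\emph{sources}, \emph{sinks}, and \emph{inner nodes}. Sources and sinks are
called \emph{ports}. Each source has a color and is either \emph{mandatory} or
\emph{optional}. No edge joins two sinks, and each edge at a sink
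\emph{accepts} a given set of colors. The edges have real costs $c$, which must
be \emph{admissible}: every edge not incident to a source has positive cost.

A \emph{solution} is a forest $X$, regarded as an edge set, such that:
\begin{itemize}
\item every port has degree at most one, every mandatory source has degree one,
and no inner node has degree one;
\item every component with an edge is either a tree without sinks whose sources
have distinct colors, or a path from a source to a sink whose last edge accepts
the color of the source.
\end{itemize}
A solution \emph{uses} the nodes at which it has positive degree. A \emph{hub}
is a node of degree at least three. Each component of an optimal solution has
at most one hub, since otherwise we could delete the path between two nearest
hubs. We write $\chi_X$ for the characteristic vector of $X$.

Let $w$ be an inner node. \emph{Opening $w$ at price $\lambda>0$} means joining
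$w$ to a new sink $\rho$ by an edge of cost $\lambda$ that accepts all colors.
An edge set $D$ is a \emph{stub at $w$} if adding this edge to $D$ gives a
solution, which we denote by $D+\rho$. The \emph{color} of $D$ is that of the
source connected to $w$. A stub is \emph{cheap} if it costs less than an
optimal solution. We will use the following observation.
\begin{itemize}
\item[(P)] Suppose that $w$ lies on a component of an optimal solution that has
a sink, or a hub other than $w$. Deleting the path from $w$ to that sink or hub
leaves a cheap stub at $w$.
\end{itemize}

\emph{Dissolving} $w$ in an instance $K$ gives the following instance $K^w$.
Replace $w$ by sinks $w_a$, one for each color $a$. Replace each edge from $w$
to a node $v$ that is not a sink by copies $vw_a$ of the same cost, where
$vw_a$ accepts only $a$. We identify the copies with the original edge. A
solution of $K^w$ is then a stub at $w$ if it uses exactly one of the new
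sinks, and a solution of $K$ otherwise. Conversely, every stub at $w$ is a
solution of $K^w$. If there is no cheap stub at $w$, then by (P) every optimal
solution of $K$ is a solution of $K^w$ too.

\subsection{Rainbow forests and connectivity of graphs}\label{sec:reduction}

Let $F$ be an edge set in which every port has degree at most one. A
\emph{target} for color $a$ is a source of another color, or a sink whose edge
in $F$ accepts $a$. The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:linkage}
Suppose that, for every color $a$, the set $F$ contains node-disjoint paths from
all sources of color $a$ to targets for $a$. Then $F$ contains a solution that
uses all sources.
\end{lemma}

Consider a terminal backup problem with node capacities $b$. The
node-connectivity version has $b\equiv1$, and the edge-connectivity version has
$b\equiv\infty$. Let $q=\max_t r(t)$. We may assume $u\le q$. Construct an
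instance as follows.
\begin{itemize}
\item Replace each $v\in V\setminus T$ by $\min\{b(v),q\}$ inner nodes, and each
$t\in T$ by $q$ inner nodes. These are the \emph{twins} of the original node.
\item For each of the $u(e)$ copies of $e=vw$, create a \emph{main edge}
$e'e''$ of cost $c(e)$ on two new inner nodes. Join $e'$ to all twins of $v$,
and $e''$ to all twins of $w$.
\item Attach to each twin of $t\in T$ a sink, by an edge accepting all colors
other than $t$. Attach a mandatory source of color $t$ to each of $r(t)$ twins
of $t$.
\end{itemize}
For the moment, only main edges have a cost. The \emph{projection} of an edge
set is the multiset of edges of $G$ given by its main edges.

The projection of a solution is feasible for the terminal backup problem.
Indeed, the $r(t)$ sources of color $t$ lie in different components, and each
of these components reaches a twin of another terminal. Conversely, take a
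feasible multiset of edges. The $r(t)$ paths of $t$ lift to node-disjoint paths
from the sources of color $t$ to sinks. By Lemma~\ref{lem:linkage}, the multiset
contains the projection of a solution. Hence the two problems are equivalent.
The same argument shows that the instance still has a solution after any set of
sources is deleted.

Now let the costs be integers. Subdivide every edge once, putting its cost on
one half. Then multiply all costs by the number of edges plus one, and add one
to each. An optimal solution of the resulting instance $I$ projects to an
optimal terminal backup. The instance $I$ is \emph{standard}, by which we mean
that all sources are mandatory, all costs are positive, and no edge joins two
ports.

\section{Structure of adjacent solutions}\label{sec:structure}

Two distinct solutions $X$ and $Y$ are \emph{adjacent} if they are the only
optimal solutions for some admissible cost. After an arbitrarily small
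perturbation, this cost is \emph{generic}: two edge sets have the same cost only
if their characteristic vectors differ by $0$ or $\pm(\chi_X-\chi_Y)$. In
particular, no third edge set then has the cost $c(X)$. Let $\odd(X,Y)$ denote
the set of nodes that have odd degree in the symmetric difference
$X\triangle Y$. Its size is even.

\subsection{Parity changes at two nodes}

\begin{lemma}\label{lem:neighbor}
Let $X$ be an optimal solution and $z$ a port.
\begin{enumerate}
\item[\rm(i)] If some optimal solution differs from $X$ in the use of $z$, then
one such solution is adjacent to $X$. The cost witnessing adjacency can be taken
arbitrarily close to $c$.
\item[\rm(ii)] If $z$ is a sink used by $X$ and some solution avoids $z$, then
one of the cheapest solutions avoiding $z$ is adjacent to $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the degree of $z$ is a non-constant linear function on the optimal face
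of the convex hull of the solutions. So it is non-constant on some
one-dimensional face of this face containing $\chi_X$. A small perturbation of
$c$ exposes that face and remains admissible. For (ii), raise the costs of all
edges at $z$ until a solution avoiding $z$ becomes optimal, and apply (i).
\end{proof}

\begin{lemma}\label{lem:detach}
Let $X$ and $Y$ be adjacent, with a generic cost $c$. Suppose that they use a
sink $\sigma$ through different edges, and move the edge of $Y$ from $\sigma$
to a new sink $\alpha$. In the new instance, either $X$ and $Y$ are adjacent,
or some solution $Z$ with $c(Z)<c(X)$ uses both $\sigma$ and $\alpha$ and is
adjacent to both $X$ and $Y$.
\end{lemma}
\begin{proof}
A solution that does not use both sinks is a solution of the old instance. If
no solution is cheaper than $X$, then $X$ and $Y$ are still the only optimal
ones, by genericity. Otherwise every optimal solution uses both sinks. Two such
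solutions cannot differ by $\chi_X-\chi_Y$, so there is just one, say $Z$. Apply
Lemma~\ref{lem:neighbor}(ii) to $Z$ with $z=\alpha$ and with $z=\sigma$.
\end{proof}

\begin{theorem}\label{thm:parity}
If $X$ and $Y$ are adjacent, then $|\odd(X,Y)|\le2$.
\end{theorem}
\begin{proof}
Call an edge \emph{counted} unless it is incident to a sink or to a mandatory
source of degree one in the instance. The \emph{size} of an instance is the
following triple, compared lexicographically: the number of inner nodes, the
number of incidences between inner nodes and counted edges, and the number of
sinks of degree at least two.

Take a counterexample of minimum size. Delete all edges outside $X\cup Y$ and
all isolated nodes, and make mandatory every source used by both solutions.
These steps do not increase the size. Let $c$ be generic, and put
$\tau=c(X)=c(Y)$. The claims below hold for every minimum counterexample
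normalized in this way, and they are symmetric in $X$ and $Y$.

First, every sink has degree one. Otherwise apply Lemma~\ref{lem:detach}, which
decreases the size. The first outcome is a smaller counterexample. In the
second, minimality gives $\odd(X,Z)=\{\alpha,s\}$ and $\odd(Z,Y)=\{\sigma,s'\}$
for some nodes $s,s'$. Then $\odd(X,Y)\subseteq\{s,s'\}$ in the old instance, a
contradiction.

We say that $Y$ \emph{ends at} an inner node $w$ if it contains an edge from
$w$ to a sink. Let $g$ be the other edge of $Y$ at $w$. The node $w$ is
\emph{exceptional} if $g$ belongs to $X$ and is incident to a source, $w$ is a
hub of $X$, and $X$ has an edge from $w$ to an inner node.

\begin{claim}\label{cl:end}
If $Y$ ends at $w$, then $w$ is exceptional.
\end{claim}

Suppose not. Let $\sigma$ be the sink, let $p=c(w\sigma)>0$, and let $a$ be the
color of the source that $Y$ connects to $\sigma$. There are six cases.

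\emph{Case 1: $X$ does not use $w$.} Replacing $g$ and $w\sigma$ by a single
edge gives a smaller counterexample.

\emph{Case 2: $g\in X$, and $g=vw$ for an inner node $v$.} Contract $g$. Every
solution of the new instance lifts to the old one at an additional cost of at
most $c(g)$. Hence $X-g$ and $Y-g$ are the only optimal solutions. Both $v$ and
$w$ have degree two in $Y$, and at most one of them is a hub of $X$. So
$|\odd(X,Y)|$ is unchanged, and we have a smaller counterexample.

\emph{Case 3: $g\in X$, $g=tw$ for a source $t$, and $w$ has degree two in $X$.}
Delete $t$ and turn $w$ into a mandatory source of color $a$. Solutions lift by
adding $g$, so we again have a smaller counterexample.

\emph{Case 4: $g\in X$, $g=tw$ for a source $t$, and $w$ is a hub of $X$.}
Since $w$ is not exceptional, its other neighbors in $X$ are sources
$t_1,\dots,t_k$ with $k\ge2$. Delete $t$, $w$, and $\sigma$. Join each $t_i$ to
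its own new sink by an edge of cost $c(t_iw)-p/k$ that accepts its color. A
solution using $j$ of these edges lifts to the old instance: we add the path
$t,w,\sigma$ if $j=0$, and otherwise we move the $j$ edges back to $w$ and add
$g$. The additional cost is at most $c(g)+p$, with equality for $j=0$ and
$j=k$. Hence the images of $X$ and $Y$ are adjacent. Their degree parities
differ at the $k\ge2$ new sinks, and by minimality nowhere else. Thus
$\odd(X,Y)\subseteq\{w,\sigma\}$, a contradiction.

In the last two cases, $X$ uses $w$ and $g\notin X$. Then $g$ is counted. Call
a stub at $w$ \emph{foreign} if it avoids $g$ and its color is not $a$.

\emph{Case 5: some foreign stub is cheap.} Let $D$ be the cheapest one. It is
unique by genericity, since $g\in X\triangle Y$. Put $\lambda=\tau-c(D)$.
Delete $g$, and join $w$ to a new sink $\rho$ by an edge of cost $\lambda$
accepting all colors but $a$. In this smaller instance, $X$ and $D+\rho$ are
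the only optimal solutions. So $\odd(X,D+\rho)=\{\rho,s\}$ for some node $s$.

Next, modify the original instance in another way. Replace $g$ and $w\sigma$
by one edge $g'$ of cost $c(g)+p$ that bypasses $w$ and accepts only $a$. Turn
$w$ into an optional source of color $a$. Among the solutions avoiding $w$, the
unique cheapest is $Y$. Consider a solution that uses $w$.
\begin{itemize}
\item If it contains $g'$, then replacing $g'$ by $g$ gives a cheaper solution
of the original instance. So its cost exceeds $\tau$.
\item If it avoids $g'$, and the component of $w$ is a path to another source,
then it is a foreign stub.
\item Otherwise, deleting the path from $w$ to the nearest hub or sink gives a
cheaper solution of the original instance. So its cost exceeds $\tau$.
\end{itemize}
Therefore $D$ and $Y$ are the only optimal solutions once $\lambda$ is added to
the costs of the edges at $w$. This instance has fewer inner nodes, so their
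degree parities differ only at $w$ and at one further node $s'$. In the
original graph with $\rho$ added, this says $\odd(D+\rho,Y)=\{\rho,s'\}$. Hence
$\odd(X,Y)\subseteq\{s,s'\}$, a contradiction.

\emph{Case 6: no foreign stub is cheap.} Let $B$ be the component of $X$
containing $w$. If $B$ has a source of color $a$, then by (P) the branch of $B$
at $w$ containing this source is a path; let $e$ be its edge at $w$. If $B$ has
no such source, then by (P) it has no sink, and we leave $e$ undefined. Move
the ends of $g$ and $e$ from $w$ to one new sink $\sigma'$, where they accept
only $a$. Attach a new mandatory source of color $a$ to $w$ by an edge of cost
zero. With this edge added, $X$ and $Y$ are solutions of the new instance.

Take any solution of the new instance, delete the new source, and move $g$ and
$e$ back. If the solution used $\sigma'$, or if $w$ keeps at least two edges,
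we get an old solution of the same cost. Otherwise $w$ becomes a leaf. As in
Case 5, we then have a foreign stub or can delete a path of positive cost, so
the cost exceeds $\tau$. Hence $X$ and $Y$ remain adjacent. If $e$ is defined,
$\odd(X,Y)$ is unchanged. If not, it gains $\sigma'$ and loses at most $w$. The
size has decreased because $g$ was counted. This contradiction proves
Claim~\ref{cl:end}.

\begin{claim}\label{cl:open}
Suppose that neither $X$ nor $Y$ ends at an inner node $w$. After opening $w$,
there is a minimum counterexample $X',Y'$ such that $Y'$ ends at $w$, and
either $X'\in\{X,Y\}$ or $X'$ also ends at $w$.
\end{claim}

If there is no cheap stub at $w$, then $X$ and $Y$ remain adjacent when $w$ is
dissolved. This does not decrease $|\odd(X,Y)|$, so it contradicts minimality.
Hence a cheapest stub $D$ at $w$ is cheap. Open $w$ at price $\tau-c(D)$, which
preserves the size. If $D$ is unique, the optimal face is a triangle, and
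$D+\rho$ is adjacent to both $X$ and $Y$. We have
\[
\odd(X,Y)=\odd(X,D+\rho)\,\triangle\,\odd(D+\rho,Y),
\]
and $\rho$ lies in both sets on the right. So one of these two pairs is a
counterexample. If $D$ is not unique, there is exactly one other cheapest stub
$D'$, and $D\triangle D'=X\triangle Y$. After the price is lowered slightly,
$D+\rho$ and $D'+\rho$ are the only optimal solutions, and they form a
counterexample. This proves Claim~\ref{cl:open}.

\medskip
Suppose that there is an inner node. By the two claims, we may assume that $Y$
ends at an exceptional node $w$. Let $e=wv$ be an edge of $X$ to an inner node
$v$. Then $e\notin Y$. Moreover, $X$ has degree two at $v$ and does not end
there. By Claim~\ref{cl:end}, $Y$ does not end at $v$ either. Apply
Claim~\ref{cl:open} at $v$. The node $v$ must be exceptional for $X',Y'$. So
$v$ is a hub of $X'$, which forces $X'=Y$, and $Y'$ joins $v$ only to ports.
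Neither $X'$ nor $Y'$ contains the counted edge $e$, and deleting $e$ gives a
smaller counterexample.

So there is no inner node, and $X$ and $Y$ are matchings. As
$|\odd(X,Y)|\ge4$, the set $X\triangle Y$ has at least two components.
Switching one of them in both $X$ and $Y$ gives two other solutions of total
cost $2\tau$. This contradicts adjacency.
\end{proof}

\subsection{Hubs of adjacent solutions}

\begin{lemma}\label{lem:hub}
\begin{enumerate}
\item[\rm(i)] If an optimal solution $X$ has degree at least four at $w$, then
there is no cheap stub at $w$.
\item[\rm(ii)] Let $X$ and $Y$ be adjacent with $|\odd(X,Y)|=2$. If
$w\notin\odd(X,Y)$ is a hub of one of them, then it has the same degree in
both.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $K$ be the instance. Then $X$ is a solution of $K^w$. It is the unique
optimal one for an admissible cost $c_0$ that is very negative on the edges of
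$X$ at sources, one on the other edges of $X$, and much larger in absolute
value and positive elsewhere. If a cheap stub exists, $X$ is not optimal in
$K^w$ for $c$. Move the cost linearly from $c_0$ to $c$, and consider the
optimal face at the last moment when $X$ is optimal. It contains a solution
$X'$ adjacent to $X$ with $c(X')<c(X)$. By Theorem~\ref{thm:parity}, $X'$ uses
at least two of the sinks $w_a$. So $X'$ is a solution of $K$, a contradiction.

(ii) If both degrees are at most three, the claim follows from parity.
Otherwise, by (i) applied to a generic cost, $X$ and $Y$ are adjacent in $K^w$.
Theorem~\ref{thm:parity} shows that they use the same sinks $w_a$.
\end{proof}

The next lemma says that dissolving a common hub does not affect the difference
of two adjacent solutions.

\begin{lemma}\label{lem:dissolve}
Let $X$ and $Y$ be the only optimal solutions of $K$. Let $z$ be a port used by
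$Y$ but not by $X$, and let $w$ be a hub of the same degree in both. Suppose
that $K^w$ has a unique cheapest solution $X'$ avoiding $z$ and a unique
cheapest solution $Y'$ using $z$. Then
\[
\chi_{Y'}-\chi_{X'}=\chi_Y-\chi_X .
\]
In particular, $X'$ and $Y'$ are the only optimal solutions of $K^w$. Apart
from $w$, the hubs of $X'$ and their degrees are those of $X$, and likewise for
$Y'$ and $Y$.
\end{lemma}
\begin{proof}
Make $c$ generic without changing $X'$ and $Y'$. If there is no cheap stub at
$w$, then $X'=X$ and $Y'=Y$. Otherwise $w$ has degree three by
Lemma~\ref{lem:hub}(i). Open $w$ at the price for which the cheapest stubs tie
with $X$ and $Y$. By Lemma~\ref{lem:neighbor}(i), there are cheapest stubs $D$
and $D'$ such that $D+\rho$ is adjacent to $X$, and $D'+\rho$ is adjacent to
$Y$. Theorem~\ref{thm:parity} gives
\[
\odd(X,D+\rho)=\odd(Y,D'+\rho)=\{\rho,w\}.
\]
So $D$ avoids $z$ and $D'$ uses $z$. Both are optimal in $K^w$, whence $X'=D$
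and $Y'=D'$. They have the same cost, so genericity gives the equation. The
statement on hubs follows from Lemma~\ref{lem:hub}(ii).
\end{proof}

\section{Exact algorithm for small requirements}\label{sec:algorithm}

\subsection{Two Pfaffians}

Pfaffians and determinants of path and walk generating functions are classical
tools~\cite{St,Fo}. Our second matrix extends the two-dimensional
representation of Mader's path packing~\cite[Chapter~73]{S}.

Fix a standard instance. Each edge $e$ gets a variable $\xi_e$, and the weight
of a walk is the product of its variables. All walks below have only inner
nodes in their interior. The \emph{cost} of a monomial
$\prod_e\xi_e^{m_e}$ is $\sum_e m_ec(e)$, and its \emph{support} is
$\{e\colon m_e>0\}$.

Label each edge at a source by the color of the source, and each edge at a sink
by itself. Define a skew-symmetric function $\omega$ on pairs of labels. For
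two distinct colors, and for a color and a sink edge accepting it, the value is
a new indeterminate. All other values are zero. Let $M$ be the skew-symmetric
matrix indexed by the ports, whose $(p,p')$ entry is the formal power series
\[
\sum_{W\colon\text{ walk from $p$ to $p'$}}
\omega(\text{first label of }W,\ \text{last label of }W)\cdot
(\text{weight of }W).
\]
In what follows, $U$ denotes a set of ports containing all sources. Let $h(U)$
be the least cost of a monomial occurring in the Pfaffian $\Pf M[U]$ of the
principal submatrix. It is $\infty$ if this Pfaffian is zero.

\begin{lemma}\label{lem:pf}
\begin{enumerate}
\item[\rm(i)] The support of a monomial of $\Pf M[U]$ has exactly one edge at
each port in $U$ and none at other ports. It contains a solution.
\item[\rm(ii)] Let $F$ be a forest whose ports are exactly its leaves and form
the set $U$. Suppose that all inner nodes have even degree, each component has
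at most one hub, and $\omega$ is nonzero for any two leaves of a component.
Then $h(U)\le c(F)$.
\item[\rm(iii)] If $h(U)$ and $h(U')$ are finite and $p\in U\triangle U'$, then
some $p'\in(U\triangle U')\setminus\{p\}$ satisfies
\[
h(U)+h(U')\ge h(U\triangle\{p,p'\})+h(U'\triangle\{p,p'\}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first statement is clear. Let $F$ be the support, and set $\xi_e=0$ for
$e\notin F$. The matrix $M[U]$ remains nonsingular. Suppose that the hypothesis
of Lemma~\ref{lem:linkage} fails for a color $a$ with $n_a$ sources. By
Menger's theorem, a set $Z$ of fewer than $n_a$ nodes meets every path in $F$
from these sources to their targets. Split each walk at its first node in $Z$.
This expresses the $n_a$ rows of the sources as combinations of $|Z|$ vectors,
a contradiction. So Lemma~\ref{lem:linkage} applies.

(ii) Set $\xi_e=0$ for $e\notin F$. Then $M[U]$ has one diagonal block for each
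component. In a block, the lowest term of an entry is given by the path between
the two leaves. Every pairing of the leaves covers each edge of the component
once. So the product of the variables of the component occurs in the Pfaffian
of the block, with a Pfaffian of distinct indeterminates as its coefficient.

(iii) This follows from the identity
$\Pf M[U]\,\Pf M[U']=\sum_{p'}\pm\Pf M[U\triangle\{p,p'\}]\,
\Pf M[U'\triangle\{p,p'\}]$; see~\cite{DW}.
\end{proof}

For the second matrix, suppose that every sink edge accepts all colors, and fix
an inner node $v$. Number the colors $1,2,\dots$, and give every sink the color
$0$. The skew-symmetric matrix $M_v$ is indexed by the ports and by three
further indices $v_0,v_1,v_2$. For ports $p,p'$ of colors $a,a'$, its $(p,p')$
entry is $a-a'$ times the total weight of the walks from $p$ to $p'$. Its
$(v_j,p)$ entry is $a^j$ times the total weight of the walks from $v$ to $p$,
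where $0^0=1$. All $(v_i,v_j)$ entries are zero. Let $h_v(U)$ be the least cost
of a monomial of $\Pf M_v[U\cup\{v_0,v_1,v_2\}]$.

\begin{lemma}\label{lem:pfhub}
The support of every monomial of this Pfaffian contains a solution. Conversely,
if a solution $Y$ uses exactly the ports in $U$, and its only hub is $v$, of
degree three, then $h_v(U)\le c(Y)$.
\end{lemma}
\begin{proof}
Take $F$, $a$, and $Z$ as in the proof of Lemma~\ref{lem:pf}(i). If $Z$ also
meets every path in $F$ from the sources of color $a$ to $v$, the same argument
applies. Otherwise $Z$ meets every path in $F$ from $v$ to a target. Consider
the $n_a$ rows of the sources together with the vector
$a\cdot(\text{row }v_0)-(\text{row }v_1)$. The entry of this vector at a port
of color $a'$ is $a-a'$ times the total weight of the walks from $v$ to that
port. So on the columns of the ports, these $n_a+1$ vectors have rank at most
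$|Z|$. On the columns $v_0,v_1,v_2$, they are all multiples of $(1,a,a^2)$.
Their rank is therefore at most $|Z|+1\le n_a$, a contradiction.

For the converse, set $\xi_e=0$ for $e\notin Y$. A path contributes the product
of its variables with a coefficient $a-a'\ne0$. The block of the component of
$v$ has order six and contains a zero block of order three. Its Pfaffian is, up
to sign, a nonzero Vandermonde determinant times the three walk sums from $v$
to the leaves.
\end{proof}

Suppose that the costs are integers. Given a bound $B$, we can compute the
minimum of $h(U)$ over all $U$ containing a prescribed set of ports, or learn
that it exceeds $B$, in randomized time polynomial in $B$ and the size of the
instance. To do so, add to $M$ a skew-symmetric matrix $N$ of new
indeterminates on the other ports, including one dummy index if the order is
odd. Then $\Pf(M+N)$ is the sum of the terms $\pm\Pf M[U]\,\Pf N[\bar U]$,
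where $\bar U$ is the complement of $U$, and different terms do not cancel.
Replace $\xi_e$ by $\xi_e\theta^{c(e)}$, and substitute random integers for all
indeterminates except $\theta$. Compute the entries and the determinant modulo
$\theta^{2B+1}$, using a division-free algorithm for the latter~\cite{Be}. By
the Schwartz--Zippel lemma, the order of the determinant in $\theta$ is twice
the desired minimum, except with exponentially small probability. The same
method works for $h_v$. We assume below that all these evaluations are correct.

By deleting edges as long as the minimum stays the same, we also find the
support of a cheapest monomial. If some optimal solution has no hub, then
$\min_U h(U)$ is the optimal value by Lemma~\ref{lem:pf}, and this support is
an optimal solution. Thus \emph{instances with a hub-free optimal solution can
be solved}.

\subsection{Algorithm for the case of one hub}

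This subsection proves the following lemma.

\begin{lemma}\label{lem:onehub}
Let $J$ be a standard instance with integer costs, and let $v$ be an inner node
not adjacent to a port. Suppose that $J$ and $J^v$ have unique optimal
solutions, and that the optimal solution $Y$ of $J$ has no hub other than $v$.
Then a list of edge sets containing $Y$ can be computed in randomized time
polynomial in the size and the total cost of $J$.
\end{lemma}

We first describe a test. Let $K$ be a standard instance with integer costs in
which $v$ has been opened, with sink $\rho$. Consider the solutions that use
every sink other than $\rho$. Such a solution has \emph{type 0} if it uses
$\rho$ and has no hub. It has \emph{type 1} if it avoids $\rho$ and its only
hub is $v$, of degree three. We call $K$ \emph{$\tau$-regular} if its optimal
value is $\tau$, every optimal solution has type 0 or 1, and some optimal
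solution has type 0. Our aim is to decide whether some optimal solution has
type 1.

Let $K$ be $\tau$-regular, and let $f=w\sigma$ be an edge at a sink
$\sigma\ne\rho$. Obtain $K^\circ$ from $K$ by replacing $f$ with two edges
$w\alpha$ and $w\beta$ of cost $c(f)$, where $\alpha$ and $\beta$ are new
sinks. The first edge accepts the same colors as $f$, and the second accepts
all colors. No solution uses both $\alpha$ and $\beta$, since they have the
same neighbor. Let $h_\alpha$ be the minimum of $h(U)$ in $K^\circ$ subject to
$\alpha\in U$ and $\beta\notin U$, and define $h_\beta$ symmetrically.

\emph{Relaxing $f$} is the following operation on $K$. If $h_\alpha>\tau$,
delete $f$. Otherwise let $f$ accept all colors, and increase its cost by
$h_\alpha-h_\beta$.

The values $h_\alpha$ and $h_\beta$ need not be optimal values, because $M$
does not capture hubs of odd degree. Nevertheless their difference is the
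correct one. Let $m_\alpha$ and $m_\beta$ be the least costs of solutions of
$K^\circ$ that use $\alpha$ and $\beta$, respectively.

\begin{lemma}\label{lem:surcharge}
If $h_\alpha\le\tau$, then $m_\beta\le m_\alpha\le\tau$ and
$h_\alpha-h_\beta=m_\alpha-m_\beta$.
\end{lemma}
\begin{proof}
The support of a monomial attaining $h_\alpha$ contains a solution. This
solution uses $\alpha$, since otherwise it would be a solution of $K$ of cost
less than $\tau$. So $m_\alpha\le\tau$. Clearly $m_\beta\le m_\alpha$.

Increase the costs of $w\alpha$ and $w\beta$ by $\tau-m_\alpha$ and
$\tau-m_\beta$, respectively. The optimal value is now $\tau$, and each of
$\alpha$ and $\beta$ is used by an optimal solution. The values $h_\alpha$ and
$h_\beta$ become $\hat h_\alpha=h_\alpha+\tau-m_\alpha$ and
$\hat h_\beta=h_\beta+\tau-m_\beta$. We must show that these are equal.

Fix a small $\epsilon>0$, and take an optimal solution $P$ using $\beta$. We
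open its inner nodes of odd degree one by one, keeping the optimal value equal
to $\tau$. Let $s$ be the next such node. If there is no cheap stub at $s$,
open $s$ at a tiny price. Otherwise open it at the price for which the cheapest
stubs become optimal, and replace $P$ by an adjacent optimal solution that uses
the new sink. By Theorem~\ref{thm:parity}, this changes the degree parity only
at $s$ and at the new sink. At the end, every inner node of odd degree in $P$
has been opened at a tiny price. Add the corresponding edges to $P$.
Lemma~\ref{lem:pf}(ii) then gives a set $U'$ with $\beta\in U'$,
$\alpha\notin U'$, and $h(U')\le\tau+\epsilon$.

In this extended instance, Lemma~\ref{lem:pf}(i) gives $h(U)\ge\tau$ for every
$U$. If $U$ contains both $\alpha$ and $\beta$, then a solution inside the
support of a monomial omits one of their edges. Hence
\begin{equation}\label{eq:both}
h(U)\ge\tau+c(f)+(\tau-m_\alpha)\ge\hat h_\alpha+1
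\qquad\text{if }\alpha,\beta\in U .
\end{equation}
Let $U$ attain $\hat h_\alpha$. It contains none of the added sinks. Apply
Lemma~\ref{lem:pf}(iii) to $U$, $U'$, and $p=\beta$. We obtain a port $p'$ with
$h(U\triangle\{\beta,p'\})\le\hat h_\alpha+\epsilon$. By~\eqref{eq:both},
$p'=\alpha$. Since $\epsilon$ is arbitrary, $\hat h_\beta\le\hat h_\alpha$.

Now repeat the argument with an optimal solution using $\alpha$ and a set
attaining $\hat h_\beta$. The right-hand side of~\eqref{eq:both} is at least
$\hat h_\beta+1$, so we get $\hat h_\alpha\le\hat h_\beta$ in the same way.
\end{proof}

\begin{lemma}\label{lem:relax}
Relaxing $f$ preserves $\tau$-regularity, and it does not change whether an
optimal solution of type~1 exists.
\end{lemma}
\begin{proof}
Suppose first that $h_\alpha>\tau$. We show that no optimal solution contains
$f$. For type 0, this follows from Lemma~\ref{lem:pf}(ii). Suppose that an
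optimal solution $Y$ of type 1 contains $f$. By Lemma~\ref{lem:neighbor}(i), it
is adjacent to an optimal solution $X$ of type 0, which uses $\sigma$ through
another edge. Apply Lemma~\ref{lem:detach} with a generic cost close to $c$. In
the resulting instance, $\odd(X,Y)=\{\alpha,\sigma,\rho,v\}$, so $X$ and $Y$
are not adjacent. We thus obtain a solution $Z$ with $c(Z)\le\tau$ that uses
$\alpha$ and $\sigma$ and is adjacent to both. By Theorem~\ref{thm:parity},
$\odd(X,Z)$ is $\{\alpha,\rho\}$ or $\{\alpha,v\}$. The latter is impossible,
since a solution using $\rho$ has degree two at $v$. So every inner node has
even degree in $Z$. Lemma~\ref{lem:pf}(ii) gives $h_\alpha\le\tau$, a
contradiction.

Now suppose that $h_\alpha\le\tau$, and let $K'$ be the relaxed instance.
Obtain $L$ from $K^\circ$ by adding $h_\alpha-h_\beta$ to the cost of $w\beta$.
By Lemma~\ref{lem:surcharge}, $L$ has optimal solutions $P_\alpha$ and
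$P_\beta$ that use $\alpha$ and $\beta$, respectively. Among the solutions of
$L$ avoiding $\sigma$, those using $\alpha$ correspond to the solutions of $K$
containing $f$. Those using $\beta$ correspond to the solutions of $K'$
containing $f$. We may assume that some solution avoids $\sigma$, since
otherwise $f$ is never used. Let $\mathcal Q$ be the set of cheapest such
solutions.

By Lemma~\ref{lem:neighbor}(ii), either $P_\alpha\in\mathcal Q$, or $P_\alpha$
uses $\sigma$ and is adjacent to a member of $\mathcal Q$. This member cannot
use $\beta$, as the parities would then differ at $\alpha$, $\beta$, and
$\sigma$. So some member of $\mathcal Q$ avoids $\beta$. Symmetrically, some
member avoids $\alpha$. The former is a solution of $K$, so the members of
$\mathcal Q$ cost at least $\tau$. If they cost more, then $K$ and $K'$ have
the same optimal solutions, none of which contains $f$.

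Suppose that they cost $\tau$. Every member of $\mathcal Q$ uses $\alpha$ or
$\beta$, because every optimal solution of $K$ uses $\sigma$. Both kinds occur.
Apply Lemma~\ref{lem:neighbor}(i) to $L$ with $\sigma$ deleted. Each member of
$\mathcal Q$ is adjacent to a member of the other kind. By
Theorem~\ref{thm:parity} and Lemma~\ref{lem:hub}(ii), these two use the same
sinks apart from $\alpha$ and $\beta$, and they have the same hubs with the
same degrees. Hence they have the same type, which proves the lemma.
\end{proof}

The test is now as follows. Relax the edges at the sinks other than $\rho$, one
after another. Each cost grows by at most $\tau$, and afterwards every sink
edge accepts all colors. Delete $\rho$ and compute $\min_U h_v(U)$. By
Lemmas~\ref{lem:pfhub} and~\ref{lem:relax}, this minimum is at most $\tau$ if
and only if $K$ has an optimal solution of type 1.

\begin{proof}[Proof of Lemma~\ref{lem:onehub}]
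Run the algorithm for hub-free optimal solutions on $J$ and on $J^v$, and put
both results on the list. This finds $Y$ if $Y$ has no hub or if there is no
cheap stub at $v$.

Otherwise, $v$ has degree three in $Y$ by Lemma~\ref{lem:hub}(i), and the
optimal solution $D$ of $J^v$ is the unique cheapest stub. Let $\tau=c(Y)$, and
open $v$ at price $\tau-c(D)$. Then $Y$ and $D+\rho$ are the only optimal
solutions, so $\odd(Y,D+\rho)=\{\rho,v\}$. By Lemma~\ref{lem:hub}(ii), $D$ has
no hub, and hence we have computed it. Moreover, $D$ and $Y$ use the same sinks
of $J$. Deleting the other sinks of $J$ gives a $\tau$-regular instance $K$.

For each edge $e\notin D+\rho$, the instance $K-e$ is $\tau$-regular too. It
has an optimal solution of type 1 exactly when $e\notin Y$. So the test
determines $Y\setminus D$. We also know the degree parity of $Y$ at every node.
This determines $Y\cap D$, since a subgraph of a forest is determined by its
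degree parities.

We do not know $\tau$, so we try every integer above $c(D)$ up to the total
cost and list all outcomes. A run with a wrong value is abandoned if one of its
steps is undefined.
\end{proof}

\subsection{Algorithm for the general case}

\begin{lemma}\label{lem:small}
The terminal backup problem with arbitrary node capacities and integer costs at
most $C$ can be solved, with exponentially small error probability, in time
polynomial in $|V|$, $|E|$, $\max_t r(t)$, and $C$.
\end{lemma}
\begin{proof}
Take the standard instance of Section~\ref{sec:reduction} and delete all its
sources, so that the empty set is optimal. Restore the sources one at a time.
Let $I$ be the current instance, $z$ the source just restored, and $X$ an
optimal solution of $I-z$. We describe how to find an optimal solution of $I$.

Let $V'$ be the set of inner nodes that were not created by subdivision. All
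hubs lie in $V'$. Let $W$ be the set of hubs of $X$, in a fixed order. For each
$v\in V'$, dissolve the nodes of $W\setminus\{v\}$ in this order, and then
dissolve $v$. Doing this in both $I$ and $I-z$ produces a family of
$O(|V'|^2)$ standard instances, in which we include $I$ itself.

Replace the cost of each edge $e$ by
\[
\Lambda^2c(e)+\Lambda(1-\chi_X(e))+\pi(e),
\]
where the $\pi(e)$ are independent and uniform in $\{1,\dots,R\}$. Here $R$ is
polynomially large, and $\Lambda$ is a polynomial much larger than $R$ times
the number of edges. Now $X$ is the unique optimal solution of $I-z$, and every
optimal solution of $I$ is optimal for the old cost. By the isolation
lemma~\cite{MVV}, with probability at least $1/2$ no instance in the family has
two optimal solutions. Assume this, and let $Y$ be the optimal solution of $I$.

Make $z$ optional, and shift the cost of its edge so that $X$ and $Y$ tie. This
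shows that they are adjacent. Since $z\in\odd(X,Y)$, there is a node $v\in V'$
such that $\odd(X,Y)$ contains no inner node other than $v$. By
Lemma~\ref{lem:hub}(ii), $X$ and $Y$ have the same hubs with the same degrees,
except possibly at $v$. Let $I^*$ be obtained from $I$ by dissolving
$W\setminus\{v\}$, and let $X^*$ and $Y^*$ be the optimal solutions of $I^*-z$
and $I^*$. Repeated use of Lemma~\ref{lem:dissolve} shows that $X^*$ and $Y^*$
have no hub other than $v$, and that
\begin{equation}\label{eq:update}
\chi_Y=\chi_X+\chi_{Y^*}-\chi_{X^*}.
\end{equation}

The algorithm tries every $v\in V'$ and applies Lemma~\ref{lem:onehub} to
$I^*-z$ and $I^*$. For each pair of edge sets on the two lists, it evaluates
the right-hand side of~\eqref{eq:update}. It keeps the cheapest result that is
a solution of $I$. By~\eqref{eq:update}, this is $Y$. Independent repetitions
make the error probability exponentially small. We return to the unperturbed
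cost before restoring the next source, so all costs stay polynomially bounded.
\end{proof}

\section{Reduction of large requirements via multiflows}\label{sec:large}

We return to the two versions on $G=(V,E)$, and put $n=|V|$ and $m=|E|$. In the
node-connectivity version, we may assume that $u(e)\le1$ whenever $e$ has an
end outside $T$.

We recall what is needed from~\cite{F}. Consider pairs $\hat A=(A,A^+)$ with
$A\subseteq A^+\subseteq V$ and $A\cap T=A^+\cap T=\{t\}$ for some terminal
$t$. In the edge-connectivity version we require $A=A^+$. Let $\delta(\hat A)$
be the set of edges between $A$ and $V\setminus A^+$. The polytope $P(r,u)$ is
defined by $0\le x\le u$ and
\begin{equation}\label{eq:cut}
x(\delta(\hat A))\ge r(t)-|A^+\setminus A|\qquad\text{for all such }\hat A .
\end{equation}
Its integer points are the feasible solutions, and one can optimize over it in
polynomial time. We use two further facts.
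\begin{itemize}
\item[(F1)] $P(r,u)$ is half-integral. This remains true if the right-hand
sides of~\eqref{eq:cut} are multiplied by a positive integer, and $x$ is given
any nonnegative integer lower and upper bounds. (After translation by the lower
bounds, the right-hand sides are still skew supermodular, so Corollary~1
of~\cite{F} applies.)
\item[(F2)] In the edge-connectivity version, one can compute in polynomial
time a weighting $\psi$ of paths between distinct terminals such that its edge
load is an optimal point of $P(r,u)$, and the paths ending at $t$ have total
weight at least $r(t)$~\cite[Theorem~2 and its proof]{F}.
\end{itemize}

Perturb $c$ lexicographically, so that it is positive and distinct
half-integral vectors between $0$ and $u$ have distinct costs. This needs only
polynomially many bits, and it is used only for the reduction. Let $x^*$ be the
optimal point of $P(r,u)$, and let $y$ be the optimal integer point.

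\begin{lemma}\label{lem:proximity}
$\|y-x^*\|_1\le\Delta$ for an integer $\Delta$ that depends only on $n$ and $m$
and is polynomial in them.
\end{lemma}
\begin{proof}
We first show that changing one capacity or one requirement by one, between
feasible instances, changes each coordinate of the fractional optimum by at
most two. Let $g$ with $\|g\|_\infty=1$ be the direction of a one-dimensional
face of $P(r,u)$, and let $p$ be a rational point in its relative interior.
Take a large integer $N$ with $Np$ integral. Then $Np+g$ is an extreme point of
the intersection of $N\cdot P(r,u)$ with the box of radius one around $Np$. By
(F1), $g$ is half-integral. Now fix an edge $e$. After a further infinitesimal
perturbation of the cost, the optimum subject to $x(e)=\lambda$ moves along
one-dimensional faces as $\lambda$ varies. So every coordinate changes at most
twice as fast as $\lambda$. This proves the statement for capacities. Lowering
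$r(t)$ by one is a special case: join $t$ to a new terminal of requirement zero
by an edge of cost zero, and raise its capacity from zero to one.

By Section~\ref{sec:reduction}, $y$ is the projection of a rainbow forest. By
optimality, no component contains two copies of one edge. Record each component
as a vector in $\{0,1\}^{E\cup T}$, listing its projected edges and the colors
of its sources. These vectors sum to $(y,r)$. In the node-connectivity version,
set aside the at most $n$ components that meet a twin of a non-terminal. A sum
of $0/1$ vectors in dimension $d$ is a nonnegative integer combination of at
most $k=2d\log_2(4d)$ of them~\cite{ES}. Apply this to the remaining vectors,
with $d=m+|T|$, and set aside one copy of each vector with an odd coefficient.
What is left is an even vector $(y',r')$, within $k+n$ of $(y,r)$ in each
coordinate. Put $u'=y'+2\lfloor(u-y)/2\rfloor$. Then $y'\in P(r',u')$.

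In the node-connectivity version, $u'$ vanishes on all edges with an end
outside $T$, so the two versions coincide for $(r',u')$. In either version,
then, $P(r',u')=2P(r'/2,u'/2)$, and this polytope is integral by (F1). Adding
$y-y'$ to any of its integer points gives a feasible solution for $(r,u)$,
because each component set aside supplies one path for each of its colors.
Hence $y'$ is the optimal point of $P(r',u')$. We can pass from $(r',u')$ to
$(r,u)$ by at most $(n+m)(k+n+1)$ unit changes, raising the capacities first.
So $x^*$ is within polynomial distance of $y'$, and therefore of $y$.
\end{proof}

\begin{lemma}\label{lem:reduce}
In polynomial time, we can compute an integer vector $x_0$ and an instance on
$G$ with polynomially bounded requirements such that the following holds.
Adding $x_0$ to a feasible solution of the new instance gives a feasible
solution of the original one, and adding it to an optimal solution gives an
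optimal one.
\end{lemma}
\begin{proof}
In the edge-connectivity version, take $\psi$ from (F2), whose load is $x^*$.
In the node-connectivity version, let $\psi$ give the weight $x^*(e)$ to each
edge $e$ between two terminals, regarded as a path. Let $\psi(t)$ denote the
total weight of the paths ending at $t$. Then $\psi(t)\ge r(t)$ in the first
version, and $\psi(t)\ge r(t)-n$ in the second by~\eqref{eq:cut}. Put
$\psi_0=\max\{0,\lfloor\psi\rfloor-\Delta\}$ for each path, and let $x_0$ be
the load of $\psi_0$. The new instance has capacities $u-x_0$ and requirements
$\max\{0,r(t)-\psi_0(t)\}$. These are polynomially bounded because $\psi$ has
polynomially many paths. Adding $x_0$ to a feasible solution clearly
restores~\eqref{eq:cut}.

It remains to show that $y-x_0$ is feasible for the new instance. If
$x_0(e)>0$, then $x^*(e)-x_0(e)\ge\Delta$, so $y\ge x_0$ by
Lemma~\ref{lem:proximity}. Consider a constraint~\eqref{eq:cut} of a terminal
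$t$. Suppose that each path with $\psi_0>0$ meets $\delta(\hat A)$ once if it
ends at $t$, and not at all otherwise. Then $x_0(\delta(\hat A))=\psi_0(t)$,
and the new constraint holds. In the remaining case, some path with $\psi_0>0$
meets $\delta(\hat A)$ more often, which happens only in the edge-connectivity
version. This path keeps weight at least $\Delta$ in $\psi-\psi_0$. So
$(x^*-x_0)(\delta(\hat A))\ge r(t)-\psi_0(t)+\Delta$, and
Lemma~\ref{lem:proximity} gives the new constraint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:reduce}, and solve the new instance with the original
costs by Lemma~\ref{lem:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
By Lemma~\ref{lem:reduce}, we may assume that $q=\max_t r(t)$ is polynomially
bounded and that $u\le q$. Guess the largest cost $\gamma$ of an edge in an
optimal solution, and delete all more expensive edges. The case of optimal
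value zero is trivial. Otherwise, round each cost up to a multiple of
$\epsilon\gamma/(mq)$. This changes the cost of any solution by at most
$\epsilon\gamma$, which is at most $\epsilon$ times the optimal value. After
scaling, the costs are integers of size at most $mq/\epsilon+1$. Solve the
rounded instance by Lemma~\ref{lem:small}, and return the best solution over
all guesses.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have given a randomized exact algorithm and a randomized approximation
scheme for the generalized terminal backup problem, with capacities and with
either kind of connectivity constraint. For polynomially bounded costs, and in
particular for minimizing the number of edges, the problem is thus solvable in
randomized polynomial time.

Whether a deterministic algorithm can solve the problem in time polynomial in
$\log C$ is still open. The results of Section~\ref{sec:structure} hold for
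real costs, and the reduction of Section~\ref{sec:large} is deterministic and
polynomial. The main obstacle is to compute the values $h$ and $h_v$. Their
matrices involve each edge variable in several positions, so the weighted
linear matroid parity algorithm~\cite{IK} does not apply to them directly.

It also remains open to describe the convex hull of the feasible solutions by
linear inequalities, as suggested in~\cite{F}. Theorem~\ref{thm:parity}
restricts the one-dimensional faces in the rainbow forest formulation, but it
does not identify the facets.

\appendix

\section{Proof of Lemma~\ref{lem:linkage}}\label{sec:appendix}

Regard all sources as optional. Choose a solution $X\subseteq F$ that uses as
many sources as possible and, subject to this, is inclusion-wise minimal. Each
component of $X$ has at most one hub. Suppose that some source of color $a$ is
unused.

For each used source of color $a$, take the path in $X$ from it to the hub of
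its component, or the whole component if there is no hub. Let $\mathcal P$ be
the family of these paths. Let $B$ consist of the targets for $a$, the last
nodes of the paths in $\mathcal P$, and the nodes used by $X$ that lie on no
path in $\mathcal P$. Then $\mathcal P$ is a family of disjoint paths from
sources of color $a$ to $B$, each meeting $B$ only in its last node.

Truncating the paths given by the hypothesis at their first nodes in $B$ yields
a larger family of this kind. By the augmenting path form of Menger's theorem,
$F$ contains such a family $\mathcal P'$ with $|\mathcal P|+1$ paths, whose
first nodes and last nodes include those of $\mathcal P$. Let $s$ be the new
last node. Replace $\mathcal P$ by the paths of $\mathcal P'$ that end at the
old last nodes. Each of these nodes again receives one path of color $a$, so
the result is a solution. Now add the path ending at $s$.

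If $s$ is an unused target, we obtain a solution. Otherwise $s$ is used by $X$.
It is then an inner node: a used port in $B$ is either an old last node, or its
only neighbor in $F$ lies in $B$. Consider the component containing $s$ before
the last path is added.
\begin{itemize}
\item If it has no sink and no source of color $a$, nothing needs to be changed.
\item If it has a sink, it is a path whose source has a color other than $a$.
Delete its part between $s$ and the sink.
\item If it has a source of color $a$, then it has a hub, and $s$ lies strictly
between the hub and a source of another color. Delete the path between $s$ and
the hub.
\end{itemize}
In every case we get a solution that uses more sources than $X$, a
contradiction. \qed

\end{document}
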